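\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}[theo]{Assumption}
\newcommand{\M}{\mathcal M}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the local stability of perfect alignment\\ for a spatially homogeneous kinetic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Degond, Frouvelle and Raoul that Dirac masses are locally exponentially stable for the midpoint model of alignment on the sphere. It rests on one inequality, valid for triangles of any size: the squared length of a median exceeds its Euclidean value by at most a constant times the product of the three sides. This error is controlled by second moments alone, so the population need not be split into a bulk and a tail. The argument also gives their extensions to Riemannian manifolds and to contracting collision kernels, with the same rates and without their assumption on higher moments.
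\end{abstract}

\section{Introduction}

In many models of collective motion, individuals adjust their direction to that of the individuals they meet, and one asks whether the population ends up moving in a single direction. We consider one of the simplest such models. Each particle carries a direction, which is a point of the unit sphere. At rate one it meets a partner drawn from the population and jumps to the midpoint of the two directions. Perfect alignment is described by a Dirac mass.

This is the noiseless and spatially homogeneous case of the Boltzmann model of Bertin, Droz and Gr\'egoire~\cite{BDG}. Its equilibria on the circle in the presence of noise are studied in~\cite{CCDW}, and a related model for myxobacteria in~\cite{HKMS}. For finitely many agents in a space of curvature bounded above, convergence of midpoint averaging is proved in~\cite{BJ}, under a restriction on the initial diameter when the curvature bound is positive.

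Degond, Frouvelle and Raoul~\cite{DFR} proved that a solution starting close to a Dirac mass in the Wasserstein distance~$W_2$ converges to a Dirac mass like~$e^{-t/4}$. They extended this result to Riemannian manifolds, and then to collisions which only bring the particles closer on average. These are Theorems~3.2, 4.3 and~5.9 of~\cite{DFR} (we use the numbering of the arXiv version), and we know of no other proof of them. The aim of this article is to prove all three by a shorter argument. For the midpoint model the constants are explicit and independent of the dimension. For the third theorem, the hypothesis on a moment of order~$p>2$ of the kernel turns out to be unnecessary.

The difficulty is that closeness in~$W_2$ says nothing about the support. A small part of the population may lie far away, where the squared distance is neither smooth nor convex. In~\cite{DFR} the population is therefore cut into a bulk and a tail, which are estimated separately, and the radius of the cut is optimized at each time. The limit point is then located by a self-improving estimate on the motion of a center. For general kernels, a second cut is made inside the collision integral.

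We use instead the following inequality. If a triangle on the unit sphere has sides~$b,b',c$, then the median drawn to the side~$c$ satisfies
\begin{equation}\label{eq-intro}
(\text{median})^2\le\frac{b^2+b'^2}{2}-\frac{c^2}{4}+4\,b\,b'c .
\end{equation}
Each vertex enters exactly two factors of the product~$bb'c$. When the vertices are drawn independently from the population, the Cauchy--Schwarz inequality thus bounds the mean of this product by~$E^{3/2}$, where the energy~$E$ is the mean squared distance between two particles. A closed differential inequality for~$E$ follows at once. To locate the limit, it is then enough to observe that the mean length of a jump is at most~$\sqrt E$, which is integrable in time.

The energy, the formula for its derivative and the elementary bound~\eqref{eq-triangle} below are taken from~\cite{DFR}, as is the use of a Bernoulli equation and of a moving center; we reprove what we use. Without its last term, \eqref{eq-intro} is the Bruhat--Tits inequality for nonpositive curvature~\cite{Sturm}. Versions for small balls in positive curvature are well known, see~\cite{Ohta,BJ}. The Cauchy--Schwarz step is a case of the Loomis--Whitney--Finner inequality~\cite{Finner}. Our contribution is the product form of the error, its validity for all triangles, and its extension to contracting kernels. Apart from textbook facts, the only result we quote is the Hessian comparison theorem, and it is not needed on the sphere.

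Section~\ref{sec-model} introduces the equation and the energy. The sphere is treated in Section~\ref{sec-sphere}, Riemannian manifolds in Section~\ref{sec-manifold}, and contracting kernels in Section~\ref{sec-contracting}.

\section{The model and its energy}\label{sec-model}

\subsection{The kinetic equation}

Let~$\M$ be a complete connected Riemannian manifold with distance~$d$, and let~$\mathcal P_2(\M)$ be the space of probability measures with finite second moment, endowed with the distance~$W_2$. Recall that~$W_2(\rho,\delta_y)^2=\int d(x,y)^2\,d\rho(x)$.

After a collision between particles at~$x$ and~$x'$, the new position~$z$ has a law~$K_{x,x'}$, which depends measurably on~$(x,x')$. The equation is
\begin{equation}\label{eq-model}
\partial_t\rho_t=A(\rho_t)-\rho_t,\qquad A(\rho)=\iint K_{x,x'}\,d\rho(x)\,d\rho(x').
\end{equation}
A \emph{solution} is a curve~$\rho\in C(\mathbb R_+,\mathcal P_2(\M))$ such that~$\rho_t=\rho_0+\int_0^tq_s\,ds$, where~$q_s=A(\rho_s)-\rho_s$. As in~\cite{DFR}, we take~$K_{x,x'}=K_{x',x}$, since~\eqref{eq-model} only involves the symmetric part of~$K$. All the kernels of this article satisfy
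\begin{equation}\label{eq-jump}
\int d(z,x)^2\,dK_{x,x'}(z)\le d(x,x')^2,
\end{equation}
and we assume this from now on.

\subsection{The energy and its derivative}

The energy of~$\rho\in\mathcal P_2(\M)$ is
\[
E(\rho)=\iint d(x,y)^2\,d\rho(x)\,d\rho(y)=\int W_2(\rho,\delta_y)^2\,d\rho(y).
\]
Minkowski's inequality applied to the first expression, and the fact that the second one is an average, give
\begin{equation}\label{eq-EW}
\sqrt{E(\rho)}\le2\,W_2(\rho,\delta_o)\ \text{ for every }o\in\M,\qquad
W_2(\rho,\delta_{\bar x})\le\sqrt{E(\rho)}\ \text{ for some }\bar x\in\M.
\end{equation}

Let~$\rho$ be a solution. By~\eqref{eq-jump}, the second moment of~$A(\rho_s)$ is locally bounded in time, so the equation may be tested against functions of at most quadratic growth. Fubini's theorem gives~$\rho_t\otimes\rho_t=\rho_0\otimes\rho_0+\int_0^t(q_s\otimes\rho_s+\rho_s\otimes q_s)\,ds$, which we test against~$d^2$. Hence~$E(\rho_t)$ is locally Lipschitz and, for almost every~$t$,
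\begin{equation}\label{eq-dE}
\frac12\frac{d}{dt}E(\rho_t)=\iiint\alpha(x,x',y)\,d\rho_t(x)\,d\rho_t(x')\,d\rho_t(y),
\end{equation}
where
\[
\alpha(x,x',y)=\int d(z,y)^2\,dK_{x,x'}(z)-\frac{d(x,y)^2+d(x',y)^2}{2}.
\]
Throughout the article we write
\[
b=d(x,y),\qquad b'=d(x',y),\qquad c=d(x,x').
\]
For midpoint collisions in Euclidean space, $\alpha=-c^2/4$. In each of the three settings below we shall find constants~$\lambda,\Lambda>0$ such that
\begin{equation}\label{eq-key}
\alpha(x,x',y)\le-\lambda\,c^2+\Lambda\,b\,b'c\qquad\text{for all }x,x',y\in\M.
\end{equation}

\section{Midpoint collisions on the sphere}\label{sec-sphere}

Let~$\mathbb S$ be the unit sphere of~$\mathbb R^{n+1}$, $n\ge1$. We consider the following kernels.

\begin{ass}[Midpoint kernels]\label{ass-midpoint}
For all~$x,x'$, the measure~$K_{x,x'}$ is carried by the set of midpoints of the minimal geodesics from~$x$ to~$x'$.
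\end{ass}

On~$\mathbb S$, this set is the point~$(x+x')/|x+x'|$ if~$x'\neq-x$, and the equator orthogonal to~$x$ otherwise. The main result is the following.

\begin{theo}\label{theo-sphere}
Let~$\M=\mathbb S$, let~$K$ satisfy Assumption~\ref{ass-midpoint}, and let~$\rho$ be a solution of~\eqref{eq-model}. If~$W_2(\rho_0,\delta_{x_0})<\frac1{64}$ for some~$x_0\in\mathbb S$, then there is~$x_\infty\in\mathbb S$ such that
\[
W_2(\rho_t,\delta_{x_\infty})\le24\,W_2(\rho_0,\delta_{x_0})\,e^{-t/4}\qquad\text{for all }t\ge0.
\]
\end{theo}

The rate~$\frac14$ cannot be improved, see~\cite[Remark~3.3]{DFR}. We first establish~\eqref{eq-key}, and then deduce from it the decay of the energy and the convergence of the solution.

\subsection{A median inequality for all triangles}

Let~$\gamma$ be a unit-speed geodesic of~$\mathbb S$, let~$y\in\mathbb S$, and set~$r(s)=d(y,\gamma(s))$. The function~$r$ is $1$-Lipschitz, and~$r^2$ is smooth where~$r<1$. Differentiating~$\cos r=y\cdot\gamma$ twice and using~$\gamma''=-\gamma$, we find~$r''=(1-r'^2)\cot r$ where~$0<r<1$. Since~$r\cot r\ge\cos r\ge1-r^2/2$ there, we obtain
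\begin{equation}\label{eq-hess}
2-(r^2)''=2(1-r'^2)-2rr''\le r^2\,(1-r'^2)\qquad\text{where }0<r<1.
\end{equation}
We shall use nothing else about the sphere.

\begin{lem}\label{lem-median}
Let~$x,x',y\in\mathbb S$ and let~$m$ be the midpoint of a minimal geodesic from~$x$ to~$x'$. Then
\[
\Delta:=d(m,y)^2-\frac{b^2+b'^2}{2}+\frac{c^2}{4}\le4\,b\,b'c.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-median}]
By symmetry we may assume~$b\le b'$. The triangle inequalities~$d(m,y)\le b+c/2$ and~$b'\ge|c-b|$ give
\begin{equation}\label{eq-triangle}
\Delta\le\Big(b+\frac c2\Big)^2-\frac{b^2+(c-b)^2}{2}+\frac{c^2}4=2\,b\,c,
\end{equation}
which proves the lemma when~$b'\ge\frac12$.

Suppose that~$b'<\frac12$. Let~$\gamma:[0,c]\to\mathbb S$ be the geodesic from~$x$ to~$x'$ through~$m$, and let~$r=d(y,\gamma)$. Then~$r\le\frac12(b+b'+c)\le2b'<1$, and~$r$ vanishes at most once. Using~$r^2\le2b'$ and~$1-r'^2\le2(1-r')$ in~\eqref{eq-hess}, we get~$2-(r^2)''\le4b'(1-r')$, where the right-hand side is nonnegative. Taylor's formula at~$s=c/2$ now gives
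\[
\Delta=\frac12\int_0^c\min(s,c-s)\,\big(2-(r^2)''\big)\,ds\le b'c\int_0^c(1-r')\,ds=b'c\,(c-b'+b)\le2\,b\,b'c,
\]
because~$c\le b+b'$.
\end{proof}

Integrating in~$m$ against~$K_{x,x'}$, we see that a midpoint kernel on~$\mathbb S$ satisfies~\eqref{eq-key} with~$\lambda=\frac14$ and~$\Lambda=4$.

\subsection{Decay of the energy and convergence}

The next proposition uses only the metric structure, and we state it for a general~$\M$.

\begin{prop}\label{prop-stability}
Assume~\eqref{eq-jump} and~\eqref{eq-key}. Let~$\rho$ be a solution of~\eqref{eq-model} such that~$W_0:=W_2(\rho_0,\delta_{x_0})<\frac{\lambda}{4\Lambda}$ for some~$x_0\in\M$. Then there is~$x_\infty\in\M$ such that, for all~$t\ge0$,
\[
\sqrt{E(\rho_t)}\le4\,W_0\,e^{-\lambda t}\qquad\text{and}\qquad W_2(\rho_t,\delta_{x_\infty})\le\Big(8+\frac4\lambda\Big)W_0\,e^{-\lambda t}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop-stability}]
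For any~$\mu\in\mathcal P_2(\M)$, the Cauchy--Schwarz inequality in~$y$, and then in~$(x,x')$, gives
\[
\iiint b\,b'c\;d\mu(x)\,d\mu(x')\,d\mu(y)\le\iint W_2(\mu,\delta_x)\,W_2(\mu,\delta_{x'})\,d(x,x')\,d\mu(x)\,d\mu(x')\le E(\mu)^{3/2}.
\]
Therefore, by~\eqref{eq-dE} and~\eqref{eq-key},
\[
\frac12\frac d{dt}E(\rho_t)\le-\lambda\,E(\rho_t)+\Lambda\,E(\rho_t)^{3/2}.
\]
Set~$\sigma(t)=\sqrt{E(\rho_t)}$, so that~$\sigma(0)\le2W_0<\frac\lambda{2\Lambda}$ by~\eqref{eq-EW}. The right-hand side above is a locally Lipschitz function of~$E$, so we may compare with the solution of the corresponding Bernoulli equation. This gives the first estimate:
\[
\sigma(t)\le\frac{\sigma(0)\,e^{-\lambda t}}{1-\frac\Lambda\lambda\,\sigma(0)\,(1-e^{-\lambda t})}\le4\,W_0\,e^{-\lambda t}.
\]

Next, if~$\varphi$ is $1$-Lipschitz, then~\eqref{eq-jump} and the Cauchy--Schwarz inequality give
\[
\int\varphi\,dq_\tau=\iiint\big(\varphi(z)-\varphi(x)\big)\,dK_{x,x'}(z)\,d\rho_\tau(x)\,d\rho_\tau(x')\le\sigma(\tau).
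\]
By~\eqref{eq-EW}, choose for each~$t$ a point~$\bar x_t$ with~$W_2(\rho_t,\delta_{\bar x_t})\le\sigma(t)$. Taking~$\varphi=d(\bar x_t,\cdot)$, we obtain for~$s\ge t$
\[
d(\bar x_t,\bar x_s)\le\int d(\bar x_t,x)\,d\rho_s(x)+\int d(x,\bar x_s)\,d\rho_s(x)\le\sigma(t)+\int_t^s\sigma(\tau)\,d\tau+\sigma(s).
\]
Since~$\M$ is complete, $\bar x_s$ has a limit~$x_\infty$ as~$s\to\infty$, and
\[
W_2(\rho_t,\delta_{x_\infty})\le\sigma(t)+d(\bar x_t,x_\infty)\le2\sigma(t)+\int_t^\infty\sigma(\tau)\,d\tau\le\Big(8+\frac4\lambda\Big)W_0\,e^{-\lambda t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-sphere}]
By Lemma~\ref{lem-median}, Proposition~\ref{prop-stability} applies with~$\lambda=\frac14$ and~$\Lambda=4$.
\end{proof}

\section{Midpoint collisions on a Riemannian manifold}\label{sec-manifold}

The theorem extends to manifolds under a one-sided bound on the curvature.

\begin{ass}[Curvature bounded above]\label{ass-upper}
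The injectivity radius of~$\M$ is positive and its sectional curvature is bounded above. We fix~$R>0$ such that the former is at least~$R$ and the latter at most~$R^{-2}$.
\end{ass}

\begin{theo}\label{theo-manifold}
Let~$\M$ satisfy Assumption~\ref{ass-upper}, let~$K$ satisfy Assumption~\ref{ass-midpoint}, and let~$\rho$ be a solution of~\eqref{eq-model}. If~$W_2(\rho_0,\delta_{x_0})<\frac R{64}$ for some~$x_0\in\M$, then there is~$x_\infty\in\M$ such that
\[
W_2(\rho_t,\delta_{x_\infty})\le24\,W_2(\rho_0,\delta_{x_0})\,e^{-t/4}\qquad\text{for all }t\ge0.
\]
\end{theo}

Only~\eqref{eq-hess} has to be checked. It follows from the Hessian comparison theorem, which we state along a geodesic.

\begin{theo}[{Hessian comparison, \cite[Theorem~11.7]{Lee}}]\label{theo-hessian}
Suppose that the injectivity radius of~$\M$ is at least~$1$. Let~$y\in\M$, let~$\gamma$ be a unit-speed geodesic, and let~$r=d(y,\gamma)$. Then~$r^2$ is smooth where~$r<1$. Where~$0<r<1$, we have
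\begin{itemize}
\item $r''\ge(1-r'^2)\cot r$ if the sectional curvature is at most~$1$,
\item $r''\le(1-r'^2)\coth r$ if the sectional curvature is at least~$-1$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo-manifold}]
Dividing the distance by~$R$ changes neither the midpoints nor the equation, so we may assume~$R=1$. The first inequality of Theorem~\ref{theo-hessian} then gives~\eqref{eq-hess}. Hence Lemma~\ref{lem-median} holds on~$\M$ with the same proof, and Proposition~\ref{prop-stability} applies with~$\lambda=\frac14$ and~$\Lambda=4$.
\end{proof}

\section{Extension to contracting kernels}\label{sec-contracting}

\subsection{Assumptions and result}

We now allow the outcome of a collision to be spread around the midpoint, and we ask for a two-sided bound on the curvature.

\begin{ass}[Bounded curvature]\label{ass-bounded}
The injectivity radius~$r_\M$ of~$\M$ is positive and its sectional curvature is bounded above and below.
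\end{ass}

\begin{ass}[Contraction]\label{ass-contraction}
There is~$\beta\in[0,1)$ such that, for all~$x,x'\in\M$,
\[
\int d(z,x)^2\,dK_{x,x'}(z)\le\frac{1+\beta}4\,d(x,x')^2.
\]
\end{ass}

\begin{ass}[Local symmetry]\label{ass-symmetry}
There is~$\kappa_0\in(0,r_\M]$ with the following property. If~$d(x,x')<\kappa_0$ and~$m$ is the midpoint of~$x$ and~$x'$, then the restriction of~$K_{x,x'}$ to the open ball~$B(m,\kappa_0)$ is invariant under the geodesic reflection~$S_m:\exp_m\xi\mapsto\exp_m(-\xi)$.
\end{ass}

\begin{theo}\label{theo-contracting}
Let~$\M$ satisfy Assumption~\ref{ass-bounded} and let~$K$ satisfy Assumptions~\ref{ass-contraction} and~\ref{ass-symmetry}. There is~$\eta>0$ with the following property. If~$\rho$ is a solution of~\eqref{eq-model} and~$W_2(\rho_0,\delta_{x_0})<\eta$ for some~$x_0\in\M$, then there is~$x_\infty\in\M$ such that
\[
W_2(\rho_t,\delta_{x_\infty})\le\Big(8+\frac{16}{1-\beta}\Big)W_2(\rho_0,\delta_{x_0})\,e^{-\frac14(1-\beta)t}\qquad\text{for all }t\ge0.
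\]
\end{theo}

\begin{rem}
This contains Theorem~5.9 of~\cite{DFR}, where it is assumed in addition that $\int d(z,x)^p\,dK_{x,x'}(z)\le C\,d(x,x')^p$ for some~$p>2$.
\end{rem}

Assumption~\ref{ass-contraction} is exactly the case~$y=x$ of~\eqref{eq-key}, with~$\lambda=\frac14(1-\beta)$. In Euclidean space, a kernel which conserves the mean position has~$\alpha$ independent of~$y$, so this case would suffice. We shall follow the same reasoning in normal coordinates centered at~$x$.

\subsection{Two estimates in normal coordinates}

After rescaling the distance, we assume that~$r_\M\ge1$ and that the sectional curvature lies in~$[-1,1]$. Since~$S_m$ preserves the balls centered at~$m$, we may also assume~$\kappa_0\le\frac12$. As~$r\coth r\le1+r^2/2$, the two inequalities of Theorem~\ref{theo-hessian} give, as in~\eqref{eq-hess},
\begin{equation}\label{eq-hess2}
|(r^2)''-2|\le r^2\qquad\text{where }r<1.
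\end{equation}
For~$x,p\in\M$, we denote by~$\log_xp$ a vector~$u\in T_x\M$ with~$\exp_xu=p$ and~$|u|=d(x,p)$. It is unique if~$d(x,p)<1$. For each~$x$ we fix a choice which is Borel in~$p$, for instance the lexicographically smallest one in some basis.

The first estimate is a form of the standard comparison between a manifold and its tangent space (see for instance~\cite{Karcher}).

\begin{lem}\label{lem-normal}
Let~$x,p,q\in\M$, $u=\log_xp$ and~$v=\log_xq$. Then
\[
\big|\,d(p,q)^2-|u-v|^2\,\big|\le4\,|u|\,|v|\,\min(1,|u|+|v|)^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-normal}]
Both~$d(p,q)^2$ and~$|u-v|^2$ lie between~$(|u|-|v|)^2$ and~$(|u|+|v|)^2$, so they differ by at most~$4|u||v|$. It remains to treat the case~$|u|+|v|<1$, and we may assume~$0<|u|\le|v|$. For~$0\le s\le|u|$, let~$r(s)=d(q,\exp_x(su/|u|))$, so that~$r\le|u|+|v|<1$. At~$s=0$ we have~$r^2=|v|^2$ and, by the first variation formula, $(r^2)'=-2\langle u,v\rangle/|u|$. By Taylor's formula and~\eqref{eq-hess2}, $d(p,q)^2=r(|u|)^2$ differs from~$|v|^2-2\langle u,v\rangle+|u|^2$ by at most~$\frac12|u|^2(|u|+|v|)^2$.
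\end{proof}

The second estimate says that a collision conserves the mean position up to a quadratic error. It is the only place where the symmetry assumption is used.

\begin{lem}\label{lem-mean}
Under Assumptions~\ref{ass-contraction} and~\ref{ass-symmetry}, there is~$C_0>0$ such that, for all~$x,x'\in\M$,
\[
\Big|\int\log_xz\;dK_{x,x'}(z)-\frac12\log_xx'\Big|\le C_0\,c^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-mean}]
The left-hand side is at most~$2c$ by~\eqref{eq-jump}, which is enough when~$c\ge\kappa_0$. Suppose that~$c<\kappa_0$ and let~$m$ be the midpoint, so that~$\log_xm=\frac12\log_xx'$. We have to bound the integral of~$F(z)=\log_xz-\log_xm$. Write~$a=d(m,z)$ and~$\ell=a+c$.

If~$a\ge\kappa_0$, then~$|F(z)|\le\ell\le\ell^2/\kappa_0$. If~$a<\kappa_0$, let~$z'=S_mz$. Then~$d(m,z')=a$, and~$d(z,z')=2a$ because~$2a<r_\M$. The points~$m,z,z'$ are within distance~$\ell$ of~$x$, so by Lemma~\ref{lem-normal} the map~$\log_x$ changes their squared mutual distances by at most~$16\ell^4$. The parallelogram law gives
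\[
|F(z)+F(z')|^2=2|F(z)|^2+2|F(z')|^2-|F(z)-F(z')|^2\le4(a^2+16\ell^4)-(4a^2-16\ell^4)=80\,\ell^4 .
\]
By Assumption~\ref{ass-symmetry}, we may replace~$F$ by~$\frac12(F+F\circ S_m)$ in the integral over~$B(m,\kappa_0)$. Since~$\ell\le d(z,x)+2c$, we conclude with~\eqref{eq-jump} that
\[
\Big|\int F\,dK_{x,x'}\Big|\le\Big(5+\frac1{\kappa_0}\Big)\int\ell^2\,dK_{x,x'}\le9\Big(5+\frac1{\kappa_0}\Big)c^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo-contracting}}

\begin{proof}[Proof of Theorem~\ref{theo-contracting}]
By Proposition~\ref{prop-stability}, it suffices to prove~\eqref{eq-key} with~$\lambda=\frac14(1-\beta)$. Since~$\alpha$ is symmetric in~$x$ and~$x'$, we may assume~$b\le b'$. Let~$u=\log_xx'$, $w=\log_xy$ and~$\zeta=\log_xz$, so that~$|u|=c$ and~$|w|=b$. As~$\min(1,s)^2\le s$ for~$s\ge0$, Lemma~\ref{lem-normal} gives
\[
d(z,y)^2\le|\zeta-w|^2+4\,b\,|\zeta|\,(b+|\zeta|),\qquad b'^2\ge|u-w|^2-4\,b\,c\,(b+c).
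\]
We insert these bounds in the definition of~$\alpha$ and expand the squares. The terms~$|w|^2$ cancel, and with~\eqref{eq-jump} we get
\[
\alpha(x,x',y)\le\int|\zeta|^2\,dK_{x,x'}-\frac{c^2}2-2\Big\langle\int\zeta\,dK_{x,x'}-\frac u2,\,w\Big\rangle+6\,b\,c\,(b+c).
\]
The first two terms add up to at most~$-\frac14(1-\beta)c^2$ by Assumption~\ref{ass-contraction}, and the third is at most~$2C_0\,b\,c^2$ by Lemma~\ref{lem-mean}. Since~$b\le b'$ and~$c\le2b'$, this is~\eqref{eq-key} with~$\Lambda=4C_0+18$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} A.~Bellachehab and J.~Jakubowicz, \emph{Random pairwise gossip on $CAT(\kappa)$ metric spaces}, arXiv:1405.4190 (2014).

\bibitem{BDG} E.~Bertin, M.~Droz and G.~Gr\'egoire, \emph{Boltzmann and hydrodynamic description for self-propelled particles}, Phys. Rev. E \textbf{74} (2006), 022101.

\bibitem{CCDW} E.~Carlen, M.~C.~Carvalho, P.~Degond and B.~Wennberg, \emph{A Boltzmann model for rod alignment and schooling fish}, Nonlinearity \textbf{28} (2015); arXiv:1404.3086.

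\bibitem{DFR} P.~Degond, A.~Frouvelle and G.~Raoul, \emph{Local stability of perfect alignment for a spatially homogeneous kinetic model}, J. Stat. Phys. \textbf{157} (2014), 84--112; arXiv:1403.5233.

\bibitem{Finner} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{HKMS} S.~Hittmeir, L.~Kanzler, A.~Manhart and C.~Schmeiser, \emph{Kinetic modelling of colonies of myxobacteria}, Kinet. Relat. Models \textbf{14} (2021); arXiv:2001.02711.

\bibitem{Karcher} H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem{Lee} J.~M.~Lee, \emph{Introduction to Riemannian manifolds}, 2nd ed., Graduate Texts in Mathematics, vol.~176, Springer, 2018.

\bibitem{Ohta} S.~Ohta, \emph{Convexities of metric spaces}, Geom. Dedicata \textbf{125} (2007), 225--250.

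\bibitem{Sturm} K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. \textbf{338} (2003), 357--390.

\end{thebibliography}

\end{document}
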